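\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\par\medskip\noindent\textit{Proof.}\ }{\hfill$\Box$\par\medskip}

\newcommand\K{\mathbb K}
\newcommand\N{\mathbb N}
\newcommand\cA{\mathcal A}
\newcommand\cF{\mathcal F}
\newcommand\cU{\mathcal U}
\newcommand\Cat{\mathbf C}
\newcommand\sE{\mathsf E}
\newcommand\sF{\mathsf F}
\newcommand\sG{\mathsf G}
\newcommand\sH{\mathsf H}
\newcommand\sS{\mathsf S}
\newcommand\Ti{\otimes_\iota}
\newcommand\Tc{\mathbin{\overline\otimes}}
\newcommand\Tb{\boxtimes}
\newcommand\Id{\mathrm{Id}}
\newcommand\Rsum{\mathop{\Sigma^*}}
\newcommand\Wc{\,\cdot\,}

\title{On the tensor products of complete locally convex spaces}
\author{Claude}
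\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Locally convex spaces form a symmetric monoidal closed category for
  Grothendieck's inductive tensor product, but the corresponding
  function spaces are seldom complete. We prove that no other choice
  of tensor product and function spaces can repair this: a full
  subcategory of complete locally convex spaces which contains the
  complete nuclear ultrabornological spaces has no biclosed monoidal
  structure. This applies to all complete spaces, and to the complete
  spaces which are barrelled, bornological, nuclear, Montel or
  reflexive. The proof combines a density argument with a construction
  which makes the completion of any space a retract of a completed
  inductive tensor product. The same construction shows that this
  product fails to be associative on complete nuclear Montel spaces,
  and that a complete space associates with all pairs of complete
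  spaces only if it is a direct sum of lines. Last, neither
  quasi-complete, nor sequentially complete, nor locally complete
  spaces form a biclosed category.
\end{abstract}

\section{Introduction}

Grothendieck~\cite{Grothendieck} attached to two locally convex spaces
$X$ and $Y$ two tensor products with a universal property. The
projective product $X\otimes_\pi Y$ classifies jointly continuous
bilinear maps, and the inductive product $X\Ti Y$ classifies
separately continuous ones. The second one is part of a symmetric
monoidal closed structure: continuous linear maps $X\Ti Y\to W$
correspond to continuous linear maps $X\to L_s(Y,W)$, where $L_s(Y,W)$
is the space of continuous linear maps with the topology of pointwise
convergence.

In analysis one wants complete spaces, and both products then run into
trouble. The completed projective product is associative but does not
commute with direct sums, so it has no right adjoint. The completed
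inductive product $X\Tc Y$ commutes with direct sums, gives the
expected result on spaces of test functions, and has been used as a
basis for homological algebra~\cite{Taylor}. But $L_s(Y,W)$ is
incomplete even for Hilbert spaces of infinite dimension, and a
separately continuous map need not extend to completions, which breaks
the usual proof of associativity~\cite[Sec.~2.2.3]{Meyer}.

The standard closed categories go around the difficulty. Some keep
only special spaces, such as Banach spaces. Others weaken completeness
and restrict the topologies, as do convenient vector
spaces~\cite{FrolicherKriegl} and stereotype spaces~\cite{Akbarov},
see also~\cite{Barr}. This leaves the basic question, which to our
knowledge has remained unanswered:
\begin{quote}
  \emph{Is there any tensor product which makes complete locally
    convex spaces a monoidal closed category? Is there one at least
    for the well-behaved complete spaces, say the barrelled, the
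    bornological or the nuclear ones?}
\end{quote}
The second question cannot be dismissed by looking at the usual
candidates. If $Y$ is bornological and $W$ is complete, then $L(Y,W)$
is complete for uniform convergence on bounded sets, and $\Tc$ is
associative on any three complete bornological spaces.

\paragraph*{Contents.}
We answer both questions negatively. We build two complete nuclear
ultrabornological spaces $\sE$ and $\sF$ such that no full subcategory
of complete spaces which contains the scalar field $\K$, the space
$\omega=\K^\N$, $\sE$ and $\sF$ has a biclosed monoidal structure
(Theorem~\ref{th:main}). Biclosed means that tensoring on either side
has a right adjoint, so all symmetric monoidal closed structures are
excluded. No relation with the algebraic tensor product is assumed.
The proof rests on three facts.
\begin{itemize}
\item A biclosed structure is forced to classify the separately
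  continuous maps on $\omega\times\omega$, and hence on all spaces
  which are colimits of copies of $\omega$.
\item The spaces $\sE$ and $\sF$ are such colimits. They consist of
  functions on $[0,1]$, and every separately continuous bilinear form
  on $\sE\times\sF$ has a diagonal which is constant outside a
  countable set. This constant is computed by an element of
  $\sE\Tc\sF$, so it would be a continuous functional on the internal
  space of bilinear forms.
\item Completeness of that internal space would make a form with
  diagonal $1$ a limit of forms with finitely supported diagonal.
\end{itemize}
A shorter argument excludes the categories of all quasi-complete,
sequentially complete or locally complete spaces
(Theorem~\ref{th:local}). On the other hand, quasi-complete
\emph{barrelled} spaces do form a closed category
(Theorem~\ref{th:quasi}), so completeness cannot be weakened to
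quasi-completeness in Theorem~\ref{th:main}.

We then turn to the associativity of $\Tc$. It fails for three
complete nuclear Montel spaces and for four complete ultrabornological
spaces (Theorem~\ref{th:assoc}). It holds for a given third factor,
whatever the first two, exactly when this factor is a direct sum of
lines (Theorem~\ref{th:lines}). All results are proved in ZFC.

\paragraph*{Related work.}
Meyer~\cite[Sec.~2.2.3]{Meyer} proves associativity for the completed
bornological tensor product and remarks that the corresponding
statement fails for $\Tc$. We therefore claim no novelty for the mere
failure of associativity, only for its extent.
Gl\"ockner~\cite{Glockner} showed that the tensor product for jointly
continuous maps is not associative when local convexity is dropped.

The reduction of an abstract biclosed structure to a class of bilinear
maps follows a familiar pattern, see Foltz, Lair and Kelly~\cite{FLK}.
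Ehrhard~\cite{Ehrhard} obtains a tensor product of cones from the
special adjoint functor theorem and controls it through a dense
subcategory. We use these two tools in Lemma~\ref{lem:density} and
Corollary~\ref{cor:saft}. Our family of convergent sequences is chosen
by a transfinite method from set-theoretic topology~\cite{vanDouwen}.
The rigidity it produces is analogous to that of the Banach space of
Shelah and Stepr\=ans~\cite{ShelahSteprans}, on which every operator is
a scalar plus an operator with separable range. The space $\sG$ below
is a relative of the barrelled non-bornological spaces of
Nachbin~\cite{Nachbin} and Shirota~\cite{Shirota}.

Three proofs of a routine nature are given in the Appendix.

\section{Density}

The field $\K$ is $\mathbb R$ or $\mathbb C$. A \emph{space} is a
Hausdorff locally convex space over $\K$, and a \emph{morphism} is a
continuous linear map. We write $\widehat Z$ for the completion of
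$Z$, $Z^J$ for a power and $Z^{(J)}$ for a locally convex direct sum.
We set $\omega=\K^\N$ and $\varphi=\K^{(\N)}$.

We use freely the following standard facts, see~\cite{Jarchow}.
Products, direct sums and closed subspaces of complete spaces are
complete. Subspaces of products of copies of $\K$ and $\varphi$ are
nuclear. Locally convex inductive limits of barrelled spaces, spaces
with a dense barrelled subspace, and complete bornological spaces are
barrelled. A complete barrelled nuclear space is Montel, hence
reflexive.

The \emph{$m$th tail} of $P^\N$ is the subspace of sequences which
vanish below $m$. A seminorm on $P^\N$ is continuous if and only if it
is continuous on each factor and vanishes on some tail.

\begin{lemma}\label{lem:tail}
  Let $P$ and $W$ be spaces, let $b:P^\N\times\omega\to W$ be bilinear
  and separately continuous, and let $\rho$ be a continuous seminorm
  on $W$. There is an $m$ such that $\rho(b(x,y))=0$ for all $x$ in
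  the $m$th tail and all $y\in\omega$.
\end{lemma}
\begin{proof}
  Let $Y_m$ be the set of $y$ such that $\rho(b(\Wc,y))$ vanishes on
  the $m$th tail. The $Y_m$ are closed linear subspaces which cover
  $\omega$. By Baire's theorem one of them is $\omega$.
\end{proof}
Applying this in both variables, we see that every continuous seminorm
on $\omega\Ti\omega$ factors through some $\K^m\otimes\K^m$. Hence
$\omega\Tc\omega=\K^{\N\times\N}$.

A \emph{probe} of a space $X$ is a morphism $\omega\to X$. We say that
$X$ is \emph{$\omega$-generated} if a seminorm on $X$ is continuous as
soon as its composites with all probes are. A linear map defined on
such a space is continuous as soon as its composites with all probes
are. An $\omega$-generated space is a quotient of the direct sum of
copies of $\omega$ indexed by its probes, so it is ultrabornological.

\paragraph{Closed structures.}
A monoidal structure $\Tb$ on a category is \emph{biclosed} if all
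functors $\Wc\Tb Y$ and $X\Tb\Wc$ have right adjoints. The next lemma,
proved in the Appendix, makes such a structure concrete.

\begin{lemma}\label{lem:concrete}
  Let $\Cat$ be a full subcategory of the category of spaces which
  contains $\K$ and has a biclosed monoidal structure $\Tb$. The unit
  can be taken to be $\K$, and there are separately continuous
  bilinear maps $X\times Y\to X\Tb Y$, $(x,y)\mapsto x\Tb y$, natural
  in $X$ and $Y$, with the following properties.
  \begin{enumerate}
  \item The associativity isomorphism maps $(x\Tb y)\Tb z$ to
    $x\Tb(y\Tb z)$, and the unit isomorphism $\K\Tb\K\to\K$ maps
    $1\Tb1$ to $1$.
  \item A morphism $h:X\Tb Y\to W$ of $\Cat$ is determined by the
    bilinear map $(x,y)\mapsto h(x\Tb y)$. We call such bilinear maps
    \emph{admissible}.
  \item The values $[Y,W]$ and $[X,W]^\ell$ of the two right adjoints
    can be identified with the vector spaces $L(Y,W)$ and $L(X,W)$,
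    with topologies at least as fine as that of pointwise convergence.
    A separately continuous bilinear map $b:X\times Y\to W$ between
    objects of $\Cat$ is admissible if and only if
    $x\mapsto b(x,\Wc)$ is continuous $X\to[Y,W]$, if and only if
    $y\mapsto b(\Wc,y)$ is continuous $Y\to[X,W]^\ell$.
  \end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:density}
  Assume moreover that $\omega\in\Cat$. Let $X,Y\in\Cat$ be
  $\omega$-generated and let $W\in\Cat$ be complete. Then every
  separately continuous bilinear map $b:X\times Y\to W$ is admissible.
\end{lemma}
\begin{proof}
  Suppose first that $X=Y=\omega$. Tensoring two coordinate
  projections gives a morphism $\omega\Tb\omega\to\K\Tb\K\simeq\K$
  which maps $x\Tb y$ to $x_iy_j$. Together these define a morphism
  $\omega\Tb\omega\to\K^{\N\times\N}=\omega\Tc\omega$. Since $W$ is
  complete, $b$ induces a morphism $\omega\Tc\omega\to W$, and the
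  composite shows that $b$ is admissible.

  Suppose next that $X=\omega$. For each probe $v$ of $Y$ the map
  $b(\Wc,v\Wc)$ is admissible. So the linear map
  $Y\to[\omega,W]^\ell$ defined by $b$ is continuous along all probes.
  It is therefore continuous, and $b$ is admissible. The general case
  follows in the same way, using the probes of $X$ and the map
  $X\to[Y,W]$.
\end{proof}

\section{Ladders}

Let $I=[0,1]$ and $\mathfrak c=2^{\aleph_0}$. An \emph{edge} is a pair
$(\alpha,\beta)\in I^2$ with $\alpha\ne\beta$, and $\alpha,\beta$ are
its ends. A \emph{matching} is a set of edges no two of which share an
end. A \emph{ladder} $A$ is a sequence of distinct edges
$(\alpha_n,\beta_n)$, its \emph{rungs}, which form a matching and
converge in $I^2$ to some $(r,s)$. We call $r$ and $s$, which may be
equal, the \emph{limits} of $A$. We set
\[
  |A|_m=\{\alpha_n,\beta_n\mid n\geq m\},\qquad |A|=|A|_0 .
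\]
The accumulation points of $|A|$ are exactly the limits of $A$. The
letters $\alpha_n,\beta_n$ always refer to the ladder under
discussion.

\begin{lemma}\label{lem:ladders}
  There is a set $\cA$ of ladders, each of them given a \emph{type} in
  $\{0,1\}$, such that
  \begin{enumerate}
  \item distinct ladders of $\cA$ have no common limit;
  \item every uncountable matching contains all the rungs of some
    ladder of each type;
  \item every subset of $I$ with uncountable closure contains $|A|$
    for some ladder $A$ of each type.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Call a countable matching \emph{rich} if it has $\mathfrak c$
  accumulation points $(r,s)$ whose sets $\{r,s\}$ are pairwise
  disjoint. List the pairs $(M,i)$, with $M$ rich and $i\in\{0,1\}$,
  in a sequence of length at most $\mathfrak c$. When $(M,i)$ is
  reached, fewer than $\mathfrak c$ points have been used as limits.
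  So $M$ has an accumulation point $(r,s)$ with $r$ and $s$ both
  unused. Choose a sequence of distinct edges of $M$ converging to
  $(r,s)$ and put it in $\cA$ with type $i$. Then (1) holds, and every
  rich matching contains a ladder of each type.

  For (2), let $M$ be an uncountable matching. Since $I^2$ has a
  countable base, we can discard countably many edges and assume that
  every open set which meets $M$ contains uncountably many of its
  edges. For $V\subseteq I^2$, let $V^\flat$ be the union of the two
  projections of $V$. An open set $V$ which meets $M$ contains two
  distinct edges of $M$. They have arbitrarily small open
  neighbourhoods $V_0$ and $V_1$, with closures in $V$, such that
  $V_0^\flat\cap V_1^\flat=\emptyset$. Iterating, we obtain a binary
  tree of open sets whose diameters tend to $0$. Each branch
  determines a point $(r,s)$, and distinct branches give disjoint sets
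  $\{r,s\}$. These points are accumulation points of any countable
  dense subset of $M$, which is therefore rich.

  For (3), let $S\subseteq I$ have uncountable closure, so that this
  closure contains a nonempty perfect set $Q$. Enumerate the members
  of a countable base of $I$ which meet $Q$. Each of them contains
  infinitely many points of $S$, so we can choose in each, in turn,
  two new points of $S$. This gives a matching in $S^2$ which
  accumulates at $(r,r)$ for all $r\in Q$, and hence is rich.
\end{proof}

We fix such an $\cA$, and from now on ``ladder'' means element of
$\cA$. A subset of $I$ is \emph{small} if it is covered by a finite
set and finitely many sets $|A|$. It is \emph{thin} if it has finite
intersection with every $|A|$, and hence with every small set.

\begin{lemma}\label{lem:small}
  \begin{enumerate}
  \item If $A\ne A'$ then $|A|\cap|A'|$ is finite. A countable closed
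    subset of $I$ has infinite intersection with $|A|$ for only
    countably many $A$.
  \item A set which is not small has an infinite thin subset.
  \item Let $i\in\{0,1\}$ and let $D$ be a set of edges which contains
    only finitely many rungs of each ladder of type $i$. Then some
    countable set contains an end of every edge of $D$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  An infinite subset of $|A|$ accumulates at a limit of $A$. With
  Lemma~\ref{lem:ladders}(1), this gives (1).

  For (2), suppose that $S$ has no infinite thin subset, and let $r$
  be an accumulation point of $S$. A sequence of distinct points
  converging to $r$ has finite intersection with $|A|$ unless $r$ is a
  limit of $A$. So $r$ is a limit of a unique ladder $A$, and
  $S\setminus|A|$ does not accumulate at $r$. Thus every point of $I$
  has a neighbourhood whose intersection with $S$ is small. By
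  compactness $S$ is small.

  For (3), take a maximal matching in $D$. It is countable by
  Lemma~\ref{lem:ladders}(2), and the set of its ends is as required.
\end{proof}

\section{Spaces of functions}

We write $e_\alpha$ for the characteristic function of $\{\alpha\}$.
If $p$ is a vector, $pe_\alpha$ is the function with value $p$ at
$\alpha$ and $0$ elsewhere.

\subsection{Functions with small support}

A \emph{pattern} is a pair $\nu=(\nu_0,\nu_1)$ of linear forms on
$\K^2$ such that $\nu_1$ is one of the two coordinate projections. We
also apply such forms to pairs of vectors. For a vector-valued
function $x$ on $I$ and a ladder $A$ of type $i$, we set
\[
  \nu^A_n(x)=\nu_i(x(\alpha_n),x(\beta_n)).
\]

Let $q:P\to Z$ be a morphism with $P$ complete. Let $\sS=\sS_\nu(q)$
be the vector space of functions $x:I\to P$ with small support such
that, for every ladder $A$, one has $q\,\nu^A_n(x)=0$ for all but
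finitely many $n$. By Lemma~\ref{lem:small}(1) it contains the
subspaces
\[
  T_{A,m}=\{x:I\to P\mid x\text{ is supported in }|A|_m
  \text{ and }q\,\nu^A_n(x)=0\text{ for all }n\}.
\]
We give $\sS$ the topology whose continuous seminorms are the
seminorms $\rho$ such that
\begin{itemize}
\item[(a)] for each $\alpha\in I$, the seminorm
  $p\mapsto\rho(pe_\alpha)$ is continuous on $P$;
\item[(b)] for each ladder $A$, $\rho$ vanishes on $T_{A,m}$ for some
  $m$.
\end{itemize}
These seminorms are closed under sums and under passing to smaller
seminorms, so this is legitimate. We shall often use the resulting
\emph{continuity criterion}: a linear map defined on $\sS$ is
continuous if it is continuous on each copy $Pe_\alpha$ of $P$ and
vanishes, for each $A$, on some $T_{A,m}$. In particular the
evaluations $x\mapsto x(\alpha)$ are continuous and $\sS$ is
Hausdorff.

\begin{lemma}\label{lem:decomp}
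  \begin{enumerate}
  \item Given integers $(m_A)_{A\in\cA}$, every $x\in\sS$ is the sum
    of a finitely supported function and finitely many elements of the
    spaces $T_{A,m_A}$.
  \item For every continuous seminorm $\rho$ on $\sS$, the set
    $S_\rho=\{\alpha\mid\exists p\ \rho(pe_\alpha)\ne0\}$ has
    countable closure.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Take finitely many ladders $A$ which cover the support of $x$ up to
  a finite set. For $m$ large the sets $|A|_m$ are pairwise disjoint
  and the restriction of $x$ to $|A|_m$ belongs to
  $T_{A,m}\subseteq T_{A,m_A}$. This proves (1).

  If (2) fails then $|A|\subseteq S_\rho$ for some $A$ of type $1$. As
  $\nu_1$ is a coordinate projection, $T_{A,m}$ contains
  $Pe_{\alpha_m}$ or $Pe_{\beta_m}$ for every $m$. This contradicts
  (b).
\end{proof}

The space $Z$ is not assumed to be complete in the next statement.

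\begin{theorem}\label{th:spaces}
  The space $\sS_\nu(q)$ is complete. It is $\omega$-generated if $P$
  is, and it is nuclear if $P=\K$.
\end{theorem}
\begin{proof}
  We first show that every continuous seminorm $\rho$ is dominated by
  a continuous seminorm $\sigma$ which is lower semicontinuous for
  pointwise convergence. Let $C$ be the closure of $S_\rho$. By
  Lemmas~\ref{lem:decomp}(2) and~\ref{lem:small}(1), the ladders $A$
  with $|A|\cap C$ infinite form a finite or infinite sequence
  $A_1,A_2,\dots$ Choose $m_k$ so that $\rho$ vanishes on
  $T_{A_k,m_k}$ and $|A_k|_{m_k}$ is disjoint from
  $|A_1|,\dots,|A_{k-1}|$. Partition $I$ into \emph{blocks}: the sets
  $\{\alpha_n,\beta_n\}$ given by the rungs of $A_k$ with
  $n\geq m_k$, for all $k$, and the singletons of the remaining
  points. Set
  \[
    \sigma(x)=\sum_{R\text{ a block}}\rho(x|_R)\in[0,\infty].
  \]
  This function is homogeneous and subadditive. By (a) it is lower
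  semicontinuous for pointwise convergence.

  It vanishes on $T_{A_k,m_k}$, because this subspace is stable under
  restriction to blocks. For any other ladder $A$, it vanishes on
  $T_{A,m}$ as soon as $|A|_m$ is disjoint from $C$. By
  Lemma~\ref{lem:decomp}(1), $\sigma$ is therefore finite. It
  satisfies (a) since $\sigma(pe_\alpha)=\rho(pe_\alpha)$, so it is a
  continuous seminorm. The inequality $\rho\leq\sigma$ is clear on
  finitely supported functions, and extends to $\sS$ by
  Lemma~\ref{lem:decomp}(1).

  Now let $(x_j)$ be a Cauchy net in $\sS$. It converges pointwise to
  a function $x:I\to P$. If $B$ is thin, restriction to $B$ is a
  morphism $\sS\to P^{(B)}$ by the continuity criterion. As $P^{(B)}$
  is complete, $x|_B$ is finitely supported. By
  Lemma~\ref{lem:small}(2) the support of $x$ is small. For each
  ladder $A$, the map $y\mapsto(q\,\nu^A_n(y))_n$ is a morphism from
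  $\sS$ to the complete space $\widehat Z^{(\N)}$, again by the
  criterion. So $q\,\nu^A_n(x)=0$ for almost all $n$, and $x\in\sS$.
  Finally
  \[
    \rho(x_j-x)\leq\sigma(x_j-x)\leq\liminf_k\sigma(x_j-x_k),
  \]
  which tends to $0$. Hence $\sS$ is complete.

  Assume that $P$ is $\omega$-generated and let $\rho$ be a seminorm
  which is continuous along all probes of $\sS$. Each map
  $p\mapsto pe_\alpha$ is a morphism $P\to\sS$, so (a) holds. If (b)
  fails for $A$, choose $x_m\in T_{A,m}$ with $\rho(x_m)\ne0$ for each
  $m$. The pointwise finite sum $a\mapsto\sum_ma_mx_m$ maps the $m$th
  tail of $\omega$ into $T_{A,m}$, so it is a probe. Its composite
  with $\rho$ vanishes on no tail, a contradiction.

  Assume last that $P=\K$ and let $\rho$ be continuous. By
  Lemma~\ref{lem:decomp} the quotient $\sS/\ker\rho$ has countable
  dimension. Every seminorm which vanishes on $\ker\rho$ satisfies (a)
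  and (b), so this quotient is finite-dimensional or isomorphic to
  $\varphi$. Since $\sS$ embeds in the product of these quotients, it
  is nuclear.
\end{proof}

We use the patterns $\lambda$ and $\mu$ given by
\[
  \lambda_0(a,b)=\frac{a-b}{\sqrt2},\qquad
  \mu_0(a,b)=\frac{a+b}{\sqrt2},\qquad
  \lambda_1(a,b)=b,\qquad \mu_1(a,b)=a .
\]
For $i=0,1$ they satisfy
\begin{equation}\label{eq:orth}
  aa'+bb'=\lambda_i(a,b)\lambda_i(a',b')+\mu_i(a,b)\mu_i(a',b').
\end{equation}
We set
\[
  \sE(q)=\sS_\lambda(q),\qquad \sE=\sE(\Id_\K),\qquad
  \sF=\sS_\mu(\Id_\K).
\]
The spaces $\sE$ and $\sF$ are complete, nuclear and
$\omega$-generated. In particular they are ultrabornological Montel
spaces.

\subsection{Multipliers}

Let $\sG$ be the space of functions $g:I\to\K$ such that, for every
ladder $A$, the sequence
\[
  d^Ag=(g(\alpha_n)-g(\beta_n))_{n\in\N}
\]
is finitely supported. We give it the coarsest topology making the
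evaluations and the maps $d^A:\sG\to\varphi$ continuous. It is a
closed subspace of $\K^I\times\varphi^{\cA}$, hence complete and
nuclear.

Two kinds of probes of $\sG$ will be called \emph{standard}: the
inclusions $\K^B\to\sG$ for $B$ thin and countably infinite, and the
maps $a\mapsto\sum_na_n(e_{\alpha_n}+e_{\beta_n})$ given by the
ladders. They are continuous because their composites with each $d^A$
depend on finitely many coordinates. Let $\sG_0$ be the topological
subspace of $\sG$ spanned by their ranges and by the $e_\alpha$.

\begin{lemma}\label{lem:G}
  \begin{enumerate}
  \item The finitely supported functions are dense in $\sG$.
  \item The space $\sG_0$ is $\omega$-generated. Hence
    $\sG=\widehat{\sG_0}$ is barrelled, and so Montel.
  \item Each $g\in\sG$ has a constant value $\delta(g)$ outside a
    countable set. The linear form $\delta$ is not continuous on
    $\sG$.
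  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Let $g\in\sG$, and let $J\subseteq I$ and $\cF\subseteq\cA$ be
  finite. Choose $m$ such that, for each $A\in\cF$, the sequence
  $d^Ag$ vanishes from $m$ on and $|A|_m$ is disjoint from $J$ and
  from the other ladders of $\cF$. Let $g_0$ be the restriction of $g$
  to the finite set $J\cup\bigcup_{A\in\cF}(|A|\setminus|A|_m)$. Then
  $g_0=g$ on $J$ and $d^Ag_0=d^Ag$ for $A\in\cF$.

  (2) Let $\rho$ be a seminorm on $\sG_0$ which is continuous along
  the standard probes. The set $S=\{\alpha\mid\rho(e_\alpha)\ne0\}$
  has no infinite thin subset, so it is small. Take a finite
  $\cF\subseteq\cA$ which covers $S$ up to a finite set. Choose $m$
  such that the sets $|A|_m$, $A\in\cF$, are pairwise disjoint and
  $\rho(e_{\alpha_n}+e_{\beta_n})=0$ on these ladders for $n\geq m$.
  Let $J$ be the finite set $S\setminus\bigcup_{A\in\cF}|A|_m$. For
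  $g$ finitely supported we have
  \[
    \rho(g)\leq\sigma(g):=\sum_{\alpha\in J}|g(\alpha)|\,\rho(e_\alpha)
    +\sum_{A\in\cF}\sum_{n\geq m}|(d^Ag)_n|\,\rho(e_{\alpha_n}),
  \]
  and $\sigma$ is a continuous seminorm on $\sG$. Along each standard
  probe, $\rho+\sigma$ vanishes on a tail. So every $g\in\sG_0$ is at
  $(\rho+\sigma)$-distance $0$ from a finitely supported function.
  Thus $\rho\leq\sigma$ on $\sG_0$ and $\rho$ is continuous.

  (3) Apply Lemma~\ref{lem:small}(3) to the set of edges
  $(\alpha,\beta)$ with $g(\alpha)\ne g(\beta)$. The resulting form
  $\delta$ vanishes on the finitely supported functions, which are
  dense, and takes the value $1$ on the constant function $1$.
\end{proof}

\section{The inductive tensor product}

\paragraph{The pairing.}
A vector-valued function $u$ on $I$ is \emph{balanced} if it has small
support and, on every ladder, $u(\alpha_n)+u(\beta_n)=0$ for almost
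all $n$. Take a finite $\cF\subseteq\cA$ which covers the support of
$u$ up to a finite set, and put
\[
  \Rsum u=\sum_{\alpha\notin\bigcup_{A\in\cF}|A|_m}u(\alpha)
  \qquad\text{for $m$ large.}
\]
This finite sum is eventually constant in $m$, because the sets
$|A|_m$ become disjoint and $u$ cancels on their rungs. Its eventual
value does not change if a ladder is added to $\cF$, since the new
ladder meets the support of $u$ in a finite set. So $\Rsum$ is a
well-defined linear map on balanced functions.

Let $q:P\to Z$ be as before, $x\in\sE(q)$ and $y\in\sF$. By
\eqref{eq:orth}, the sum of the function
$u(\alpha)=y(\alpha)\,q\,x(\alpha)$ over the $n$th rung of $A$ is
\begin{equation}\label{eq:rung}
  \lambda^A_n(y)\,q\,\lambda^A_n(x)+\mu^A_n(y)\,q\,\mu^A_n(x).
\end{equation}
Both terms vanish for large $n$, so $u$ is balanced. We set
\[
  b(x,y)=\Rsum u\in Z.
\]
If $x$ or $y$ is supported in $|A|$, then $b(x,y)$ is the sum over $n$
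of the terms~\eqref{eq:rung}. Hence $b(\Wc,y)$ vanishes on the
subspace $T_{A,m}$ of $\sE(q)$ as soon as $\mu^A_n(y)=0$ for
$n\geq m$. Likewise $b(x,\Wc)$ vanishes on the subspace $T_{A,m}$ of
$\sF$ for $m$ large. By the continuity criterion, $b$ is separately
continuous. It induces a morphism
$\widehat b:\sE(q)\Tc\sF\to\widehat Z$.

Below, $\lim_\alpha$ denotes the limit along the filter of
co-countable subsets of $I$.

\begin{theorem}\label{th:retract}
  For each $p\in P$ the limit
  $s(p)=\lim_\alpha\,pe_\alpha\otimes e_\alpha$ exists in
  $\sE(q)\Tc\sF$. The map $s$ is a morphism, vanishes on $\ker q$ and
  satisfies $\widehat b\,s=q$. If $q$ is a quotient map, then
  $\widehat b:\sE(q)\Tc\sF\to\widehat Z$ has a continuous linear right
  inverse.
\end{theorem}
\begin{proof}
  Let $\rho$ be a continuous seminorm on $\sE(q)\Tc\sF$. Consider the
  sets of edges
  \begin{align*}
    D_0&=\{(\alpha,\beta)\mid\exists p\
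    \rho\bigl(p(e_\alpha+e_\beta)\otimes(e_\alpha-e_\beta)\bigr)\ne0\},\\
    D_1&=\{(\alpha,\beta)\mid\exists p\
    \rho(pe_\alpha\otimes e_\beta)\ne0\}.
  \end{align*}
  A ladder $A$ gives two linear maps $P^\N\to\sE(q)$ and
  $\omega\to\sF$, namely
  \begin{align*}
    (p_n)&\mapsto\sum_np_n(e_{\alpha_n}+e_{\beta_n}),&
    (a_n)&\mapsto\sum_na_n(e_{\alpha_n}-e_{\beta_n})
    &&\text{if $A$ has type }0,\\
    (p_n)&\mapsto\sum_np_ne_{\alpha_n},&
    (a_n)&\mapsto\sum_na_ne_{\beta_n}
    &&\text{if $A$ has type }1.
  \end{align*}
  They are continuous on each factor and send the $m$th tail into
  $T_{A,m}$, so they are morphisms. By Lemma~\ref{lem:tail}, $D_i$
  contains only finitely many rungs of each ladder of type $i$. By
  Lemma~\ref{lem:small}(3) there is a countable set $C$ which contains
  an end of every edge of $D_0\cup D_1$. The identity
  \[
    pe_\alpha\otimes e_\alpha-pe_\beta\otimes e_\beta
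    =p(e_\alpha+e_\beta)\otimes(e_\alpha-e_\beta)
    +pe_\alpha\otimes e_\beta-pe_\beta\otimes e_\alpha
  \]
  shows that $\rho$ vanishes on its left-hand side for all $p$ and all
  $\alpha,\beta\notin C$. So the limit $s(p)$ exists, is linear in
  $p$, and satisfies
  \begin{equation}\label{eq:generic}
    \rho(s(p))=\rho(pe_\alpha\otimes e_\alpha)
    \qquad\text{for all $p\in P$ and $\alpha\notin C$.}
  \end{equation}
  The right-hand side is continuous in $p$, so $s$ is a morphism.

  Let $p\in\ker q$. By Lemma~\ref{lem:ladders}(3) there is a ladder
  $A$ of type $1$ with $|A|\cap C=\emptyset$. Since $qp=0$, the map
  $a\mapsto\sum_na_npe_{\beta_n}$ sends the $m$th tail of $\omega$
  into $T_{A,m}$, so it is a probe of $\sE(q)$. Lemma~\ref{lem:tail}
  gives $\rho(pe_{\beta_n}\otimes e_{\beta_n})=0$ for $n$ large, and
  \eqref{eq:generic} gives $\rho(s(p))=0$. Hence $s(p)=0$.

  As $b(pe_\alpha,e_\alpha)=qp$ for all $\alpha$, we have
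  $\widehat b\,s=q$. If $q$ is a quotient map, $s$ factors through a
  morphism defined on $Z$. Its extension to $\widehat Z$ is a right
  inverse of $\widehat b$.
\end{proof}

The theorem applies to every space $Z$, thanks to the following result
of S.~Dierolf~\cite{Dierolf}, whose short proof we recall in the
Appendix.

\begin{lemma}\label{lem:dierolf}
  Every space is a quotient of a complete space.
\end{lemma}

For $q=\Id_\K$ we obtain the element
\[
  \chi=\lim_\alpha\,e_\alpha\otimes e_\alpha\in\sE\Tc\sF .
\]

\begin{example}
  We have $\widehat b(\chi)=1$, whereas $\lim_\alpha e_\alpha=0$ in
  $\sE$ and in $\sF$ by Lemma~\ref{lem:decomp}(2). So $\chi$ is a
  non-zero element of the kernel of the canonical map from
  $\sE\Tc\sF$ to the completed projective tensor product, although
  $\sE$ and $\sF$ are complete nuclear Montel spaces.
\end{example}

\begin{lemma}\label{lem:trilinear}
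  There is a separately continuous trilinear form $t$ on
  $\sE\times\sF\times\sG$ such that
  $t(e_\alpha,e_\alpha,g)=g(\alpha)$ for all $\alpha$ and $g$.
\end{lemma}
\begin{proof}
  A function $g\in\sG$ is constant on almost every rung of each
  ladder, so pointwise multiplication by $g$ maps $\sE$ to $\sE$ and
  $\sF$ to $\sF$. Set $t(x,y,g)=b(gx,y)=b(x,gy)$. These two
  expressions show continuity in $y$ and in $x$.

  Fix $x$ and $y$, and let $u=xy$, a balanced function. Take a finite
  $\cF\subseteq\cA$ covering its support up to a finite set, and $m$
  such that the sets $|A|_m$, $A\in\cF$, are disjoint and $u$ cancels
  on their rungs. Let $J$ be the finite remainder of the support. Then
  \[
    t(x,y,g)=\Rsum(gu)=\sum_{\alpha\in J}u(\alpha)g(\alpha)
    +\sum_{A\in\cF}\sum_{n\geq m}u(\alpha_n)(d^Ag)_n ,
  \]
  which is continuous in $g$.
\end{proof}

\section{Closed categories of spaces}

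We can now prove our main result.

\begin{theorem}\label{th:main}
  Let $\Cat$ be a full subcategory of the category of complete spaces
  which contains $\K$, $\omega$, $\sE$ and $\sF$. Then $\Cat$ has no
  biclosed monoidal structure. This holds in particular if $\Cat$
  contains all complete nuclear ultrabornological spaces.
\end{theorem}
\begin{proof}
  Suppose that $\Tb$ is such a structure. The spaces $T=\sE\Tb\sF$ and
  $D=[T,\K]$ belong to $\Cat$, so they are complete. By
  Lemmas~\ref{lem:density} and~\ref{lem:concrete}(2), each $g\in\sG$
  determines a unique $t_g\in D$ such that $t_g(x\Tb y)=t(x,y,g)$. It
  depends linearly on $g$.

  We claim that $g\mapsto t_g$ is continuous from $\sG_0$ to $D$. By
  Lemma~\ref{lem:G}(2) it suffices to check this along a probe $v$ of
  $\sG_0$. Consider the bilinear map
  \[
    \omega\times\sE\to[\sF,\K],\qquad (a,x)\mapsto t(x,\Wc,va).
  \]
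  It is separately continuous, by Lemma~\ref{lem:density} applied to
  forms on $\sE\times\sF$ and on $\omega\times\sF$, together with
  Lemma~\ref{lem:concrete}(3). Since $[\sF,\K]$ is complete, another
  application of Lemma~\ref{lem:density} shows that it is admissible.
  We obtain a morphism $\omega\Tb\sE\to[\sF,\K]$, and hence a morphism
  $(\omega\Tb\sE)\Tb\sF\to\K$ which maps $(a\Tb x)\Tb y$ to
  $t(x,y,va)$. By associativity we get $h:\omega\Tb T\to\K$ with
  \[
    h(a\Tb(x\Tb y))=t(x,y,va).
  \]
  Thus $h(a\Tb\Wc)=t_{va}$, and this is continuous in $a$, with values
  in $D$, by Lemma~\ref{lem:concrete}(3). The claim is proved.

  As $D$ is complete, the map of the claim extends to a morphism
  $\Phi:\sG\to D$. Evaluation at a point of $T$ is continuous on $D$.
  So the equation
  \[
    \Phi(g)(e_\alpha\Tb e_\alpha)=g(\alpha),
  \]
  which holds on $\sG_0$, holds on $\sG$. As $T$ is complete, the map
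  $(x,y)\mapsto x\Tb y$ induces a morphism $\sE\Tc\sF\to T$. Let $z$
  be the image of $\chi$, so that
  $z=\lim_\alpha e_\alpha\Tb e_\alpha$. Each $\Phi(g)$ is continuous
  on $T$, and therefore
  \[
    \Phi(g)(z)=\lim_\alpha g(\alpha)=\delta(g).
  \]
  The left-hand side is continuous in $g$. This contradicts
  Lemma~\ref{lem:G}(3).
\end{proof}

\begin{corollary}\label{cor:saft}
  The category of complete spaces has no monoidal structure whose
  product preserves small colimits in each variable.
\end{corollary}
\begin{proof}
  This category is locally small and has $\K$ as a generator. It is
  cocomplete, a colimit being the Hausdorff completion of the locally
  convex colimit. Its epimorphisms have dense range by the
  Hahn--Banach theorem, and a Hausdorff space with a dense subset of
  size $\kappa$ has at most $2^{2^\kappa}$ points. So it is
  co-well-powered. By the dual of the special adjoint functor
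  theorem~\cite[Chap.~V, Sec.~8]{MacLane}, every endofunctor which
  preserves small colimits has a right adjoint. Such a monoidal
  structure would thus be biclosed.
\end{proof}

\paragraph{Weaker forms of completeness.}
A space is quasi-complete if its bounded Cauchy nets converge, and
locally complete if each closed bounded absolutely convex subset spans
a Banach space. Quasi-completeness implies sequential completeness,
which implies local completeness. A metrizable locally complete space
is complete.

\begin{theorem}\label{th:local}
  A full subcategory $\Cat$ of the category of locally complete spaces
  which contains all complete nuclear spaces has no biclosed monoidal
  structure.
\end{theorem}
\begin{proof}
  Let $\cU$ be a free ultrafilter on $\N$. Every infinite subset of
  $\N$ has an infinite subset outside $\cU$. So a set which has finite
  intersection with every $B\notin\cU$ is finite.

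  Let $\sH$ be the space of finitely supported sequences, with the
  coarsest topology making the restrictions $\sH\to\K^{(B)}$
  continuous for all $B\notin\cU$. It is nuclear. A Cauchy net
  converges in each $\K^{(B)}$, and its coordinatewise limit is
  finitely supported by the remark above. So $\sH$ is complete and
  belongs to $\Cat$. Its dual is
  $M=\bigcup_{B\notin\cU}\K^B\subseteq\omega$.

  Suppose that $\Cat$ is biclosed. Then $[\sH,\K]$ is $M$ with a
  locally complete topology, at least as fine as the one induced by
  $\omega$. The canonical pairing $\omega\times\varphi\to\K$ is
  admissible, because every linear map $\varphi\to[\omega,\K]^\ell$ is
  continuous. Composing with the restriction
  $\sH\to\K^{(B)}\simeq\varphi$, we see that the inclusion
  $\K^B\to[\sH,\K]$ is continuous for each infinite $B\notin\cU$.

  Let $\rho$ be a continuous seminorm on $[\sH,\K]$. The set
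  $S=\{n\mid\rho(e_n)\ne0\}$ has finite intersection with each
  $B\notin\cU$, so it is finite. The inequality
  $\rho(u)\leq\sum_{n\in S}|u_n|\rho(e_n)$ holds for finitely
  supported $u$, hence on each $\K^B$ by continuity, hence on $M$. So
  $[\sH,\K]$ has the topology induced by $\omega$. But $M$ is a dense
  proper subspace of $\omega$, hence metrizable and incomplete, a
  contradiction.
\end{proof}

The last statement of this section follows from classical facts and we
do not claim it as new. It shows that Theorem~\ref{th:main} is false
for quasi-complete spaces. A proof is in the Appendix.

\begin{theorem}\label{th:quasi}
  The category of quasi-complete barrelled spaces is symmetric
  monoidal closed.
\end{theorem}

\section{Associativity}

An \emph{associator} for a triple $(X,Y,Z)$ of complete spaces is a
morphism
\[
  (X\Tc Y)\Tc Z\to X\Tc(Y\Tc Z)\qquad\text{such that}\qquad
  (x\otimes y)\otimes z\mapsto x\otimes(y\otimes z).
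\]
We do not require it to be invertible. Nothing is lost by prescribing
its values on elementary tensors: naturality with respect to morphisms
from $\K$ shows that any natural isomorphism between the two
bracketings has these values, up to a fixed non-zero scalar.

\begin{lemma}\label{lem:extend}
  Let $X$ be bornological, $Y$ and $Z$ barrelled, and $W$ complete.
  Every separately continuous trilinear map $X\times Y\times Z\to W$
  is induced by a morphism $X\Tc(Y\Tc Z)\to W$.
\end{lemma}
\begin{proof}
  Each $x\in X$ gives a morphism $h_x:Y\Tc Z\to W$, linear in $x$. The
  space $Y\Ti Z$ is an inductive limit of copies of $Y$ and $Z$, so it
  is barrelled. If $B\subseteq X$ is bounded, the family
  $(h_x)_{x\in B}$ is pointwise bounded on $Y\Ti Z$. It is therefore
  equicontinuous there, and hence on $Y\Tc Z$. So for each
  $\zeta\in Y\Tc Z$ the map $x\mapsto h_x(\zeta)$ is bounded on
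  bounded sets, and thus continuous.
\end{proof}

\begin{theorem}\label{th:assoc}
  \begin{enumerate}
  \item The triple $(\sE,\sF,\sG)$ of complete nuclear Montel spaces
    has no associator.
  \item Every triple of complete bornological spaces has an invertible
    associator.
  \item There is a complete ultrabornological space $\sE_1$ for which
    no morphism
    \[
      (\sE\Tc\sF)\Tc(\sE_1\Tc\sF)\to\sE\Tc(\sF\Tc(\sE_1\Tc\sF))
    \]
    rebrackets the elementary tensors.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (1) By Lemma~\ref{lem:extend}, the form $t$ of
  Lemma~\ref{lem:trilinear} is induced by a morphism on
  $\sE\Tc(\sF\Tc\sG)$. An associator would give a morphism
  $h:(\sE\Tc\sF)\Tc\sG\to\K$ which induces $t$. Then
  $g\mapsto h(\chi\otimes g)=\lim_\alpha g(\alpha)=\delta(g)$ would be
  continuous.

  (2) By Lemma~\ref{lem:extend} and the symmetry of $\Tc$, both
  bracketings classify the separately continuous trilinear maps into
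  complete spaces.

  (3) By Lemma~\ref{lem:G}(2) there is a quotient map $q:P\to\sG_0$
  where $P$ is a direct sum of copies of $\omega$. This space $P$ is
  complete and $\omega$-generated, and so is $\sE_1=\sE(q)$ by
  Theorem~\ref{th:spaces}. By Theorem~\ref{th:retract}, $\sG$ is a
  retract of $\sE_1\Tc\sF$. A morphism as in the statement is, by
  continuity, an associator for $(\sE,\sF,\sE_1\Tc\sF)$. Composing it
  with the section and the retraction in the third variable gives an
  associator for $(\sE,\sF,\sG)$, against (1).
\end{proof}
By (2) and (3), the product $\sE_1\Tc\sF$ of two complete
ultrabornological spaces is not bornological. By (3), $\Tc$ is not
associative on any class of complete spaces which is closed under
$\Tc$ and contains the complete ultrabornological ones.

\begin{theorem}\label{th:lines}
  For a complete space $Z$, the following are equivalent.
  \begin{enumerate}
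  \item $(X,Y,Z)$ has an invertible associator for all complete $X$
    and $Y$.
  \item $(X,\sF,Z)$ has an associator for all complete $X$.
  \item $Z$ is isomorphic to $\K^{(J)}$ for some set $J$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Both $\Ti$ and completion commute with direct sums. So under (3)
  both bracketings are $(X\Tc Y)^{(J)}$, and (1) holds. Clearly (1)
  implies (2).

  Suppose that (3) fails. Then some seminorm on $Z$ is discontinuous,
  so there is a discontinuous linear map $u$ from $Z$ to a Banach
  space $W$. Let $L=L_s(Z,W)$. By the Hahn--Banach theorem,
  $\widehat L$ is the space of all linear maps $Z\to W$ with the
  topology of pointwise convergence. Take a quotient map $q:P\to L$
  with $P$ complete, and let $X=\sE(q)$, with its pairing
  $b:X\times\sF\to L$. By Theorem~\ref{th:retract} there is
  $\xi\in X\Tc\sF$ such that $\widehat b(\xi)=u$.

  We show that the separately continuous map
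  $(x,y,z)\mapsto b(x,y)(z)$ is induced by a morphism
  $X\Tc(\sF\Tc Z)\to W$. Each $x$ gives a morphism
  $h_x:\sF\Tc Z\to W$. We fix $\zeta\in\sF\Tc Z$ and apply the
  continuity criterion to $x\mapsto h_x(\zeta)$.
  \begin{itemize}
  \item Let $c_\alpha:\sF\Tc Z\to Z$ be the morphism
    $y\otimes z\mapsto y(\alpha)z$. Then
    $h_{pe_\alpha}(\zeta)=(qp)(c_\alpha\zeta)$, which is continuous in
    $p$.
  \item For a ladder $A$, let $c^A:\sF\Tc Z\to Z^{(\N)}$ be the
    morphism $y\otimes z\mapsto(\mu^A_n(y)z)_n$. It exists because
    $y\mapsto(\mu^A_n(y))_n$ is a morphism $\sF\to\varphi$ and
    $Z^{(\N)}$ is complete. For $x\in T_{A,m}$ we have
    \[
      h_x(\eta)=\sum_{n\geq m}\bigl(q\,\mu^A_n(x)\bigr)
      \bigl((c^A\eta)_n\bigr)\qquad\text{for all }\eta\in\sF\Tc Z.
    \]
    Indeed both sides are continuous in $\eta$, and they agree on
    elementary tensors by~\eqref{eq:rung}. So $h_x(\zeta)=0$ for all
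    $x\in T_{A,m}$, as soon as $m$ exceeds the support of $c^A\zeta$.
  \end{itemize}
  If (2) held, we would get a morphism $h:(X\Tc\sF)\Tc Z\to W$ with
  $h((x\otimes y)\otimes z)=b(x,y)(z)$. For each $z$, continuity in
  the first variable gives
  $h(\xi\otimes z)=\widehat b(\xi)(z)=u(z)$. Then $u$ would be
  continuous, a contradiction.
\end{proof}

\begin{example}
  Associativity fails for suitable first two factors whenever the
  third one is an infinite-dimensional Fr\'echet space, for instance
  $\ell^2$ or the Schwartz space.
\end{example}

\section{Conclusion}

A biclosed category of locally convex spaces, with all continuous
linear maps as morphisms, must either contain an incomplete space or
omit one of four complete nuclear ultrabornological spaces. The weaker
notions of completeness used for convenient and stereotype spaces are
in this sense necessary.

We leave two questions open. Our proofs use the right adjoints on both
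sides, so they do not exclude a non-symmetric monoidal structure which
is closed on one side only. Also, $\sE$ and $\sF$ are uncountable
inductive limits, and we do not know whether all bracketings of a
completed inductive product of four complete (LF)-spaces agree.

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:concrete}}
\begin{proof}
  The endomorphisms of the unit $U$ of a monoidal category commute. A
  space of dimension at least $2$ has non-commuting continuous
  operators of rank one, so $\dim U\leq1$. If $U=0$, then $U$ is
  initial, and so is $U\Tb\K\simeq\K$ because $\Wc\Tb\K$ is a left
  adjoint. This is false. Hence $U\simeq\K$ and we can take $U=\K$.

  Let $l_Y:\K\Tb Y\to Y$ and $r_X:X\Tb\K\to X$ be the unit
  isomorphisms, and recall that $l_\K=r_\K$. For $x\in X$ let
  $\dot x:\K\to X$ be the morphism with $\dot x(1)=x$. We define
  \[
    x\Tb y=(\dot x\Tb\dot y)(l_\K^{-1}(1)).
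  \]
  This is natural in $X$ and $Y$. By naturality of $r$ and $l$,
  \[
    x\Tb y=(X\Tb\dot y)(r_X^{-1}(x))=(\dot x\Tb Y)(l_Y^{-1}(y)),
  \]
  so $x\Tb y$ is linear and continuous in each variable. By
  naturality, the first assertion of (1) reduces to the case
  $x=y=z=1\in\K$, where it is an instance of Mac Lane's coherence
  theorem. The second assertion holds by definition.

  Let $\epsilon:[Y,W]\Tb Y\to W$ be the counit of the adjunction. The
  map $k\mapsto h=\epsilon\circ(k\Tb Y)$ is a bijection from the
  morphisms $X\to[Y,W]$ to the morphisms $X\Tb Y\to W$, and
  \begin{equation}\label{eq:adj}
    h(x\Tb y)=\epsilon(k(x)\Tb y).
  \end{equation}
  Take $X=\K$. Since $y\mapsto1\Tb y$ is the isomorphism $l_Y^{-1}$,
  the linear map $u\mapsto\epsilon(u\Tb\Wc)$ is a bijection from
  $[Y,W]$ to $L(Y,W)$. We use it as an identification. Evaluation at
  $y$ is then $u\mapsto\epsilon(u\Tb y)$, which is continuous.
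  Equation~\eqref{eq:adj} becomes $h(x\Tb y)=k(x)(y)$. So the bilinear
  map associated with $h$ determines $k$, and hence $h$, which is (2).
  It also shows that the admissible maps are exactly the maps
  $(x,y)\mapsto k(x)(y)$ with $k$ a morphism. The same argument for
  the other adjunction completes the proof of (3).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:dierolf}}
\begin{proof}
  Let $Z$ be a space. Let $P$ be the vector space of finitely
  supported sequences in $Z$, with the seminorms
  $(z_n)\mapsto\sum_np_n(z_n)$, where the $p_n$ are arbitrary
  seminorms on $Z$, all but finitely many of them continuous. The sum
  $q:P\to Z$ is a surjective morphism. If $\rho$ is a seminorm on $Z$
  such that $\rho\circ q$ is dominated by one of these seminorms, then
  $\rho\leq p_n$ for all $n$, so $\rho$ is continuous. Thus $q$ is a
  quotient map.

  A Cauchy net of $P$ converges coordinatewise for the finest locally
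  convex topology of $Z$, which is complete. It is also Cauchy in
  $\widehat Z^{(\N)}$, so its limit is finitely supported. The
  defining seminorms of $P$ are lower semicontinuous for this
  coordinatewise convergence, so the net converges in $P$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:quasi}}
\begin{proof}
  We recall the associated barrelled topology of a space
  $L$~\cite{Komura}. Let $\tau_0$ be the topology of $L$, let
  $\tau_{\xi+1}$ have the $\tau_\xi$-barrels as a base of
  neighbourhoods of $0$, and take suprema at limit ordinals. This
  increasing sequence stabilizes and defines a barrelled space $L^t$.
  By induction, every morphism from a barrelled space to $L$ is
  continuous into $L^t$. If $L$ is quasi-complete then so is $L^t$.
  Indeed a bounded Cauchy net of $L^t$ has a $\tau_0$-limit, and by
  induction it converges to this limit for every $\tau_\xi$, since
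  $\tau_{\xi+1}$ has a base of $\tau_\xi$-closed neighbourhoods.

  Let $X$, $Y$ and $W$ be quasi-complete and barrelled. The space
  $L_s(Y,W)$ is quasi-complete by the Banach--Steinhaus theorem, and
  we set $[Y,W]=L_s(Y,W)^t$. Let $X\Tb Y$ be the intersection of the
  quasi-complete subspaces of $X\Tc Y$ which contain $X\Ti Y$. It is
  quasi-complete, and barrelled because $X\Ti Y$ is dense in it. If
  $h:X\Ti Y\to W$ is a morphism, the preimage of $W$ under its
  extension $X\Tc Y\to\widehat W$ is quasi-complete, so $h$ extends
  uniquely to $X\Tb Y$. Hence the morphisms $X\Tb Y\to W$, the
  separately continuous bilinear maps $X\times Y\to W$ and the
  morphisms $X\to[Y,W]$ are in natural bijection.

  It follows that the morphisms $(X\Tb Y)\Tb Z\to W$ correspond to the
  separately continuous bilinear maps $X\times Y\to[Z,W]$, that is, to
  the separately continuous trilinear maps $X\times Y\times Z\to W$.
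  By symmetry the same holds for $X\Tb(Y\Tb Z)$. This gives the
  associativity isomorphism, and the unit is $\K$. The coherence
  diagrams commute on elementary tensors, which span a dense subspace
  of each iterated product.
\end{proof}

\end{document}
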